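\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Discretization error under linear costs]
{Discretization Error of Multidimensional Stochastic Integrals under Linear Transaction Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assu}[thm]{Condition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\begin{abstract}
The trade-off between discretization error and linear transaction costs is
studied for stochastic integrals in any dimension $d$. A semidefinite program
determines the optimal asymptotic loss, over all adapted schemes, within the
factor $(12+4\log d)^{1/3}$, whatever the covariance matrices and the costs are.
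An explicit scheme achieves the upper bound. The worst-case gap between the
program and the optimum is shown to be asymptotic to $(2\log d)^{1/3}$.
When the cost is a Euclidean norm, the gap is bounded, and the ratio tends to
one in high effective dimension. Applications to delta hedging with many
correlated assets and to linear trading rules are given.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ and $Y$ be $d$-dimensional continuous semimartingales on $[0,T]$.
Replacing the integrand $X$ by an adapted process $H$ of finite variation
produces an error and a cost,
\begin{equation}\label{defz}
Z[H]_t=\int_0^t (X_s-H_{s-})\cdot \dd Y_s,\qquad
C[H]=\sum_{i=1}^d\int_{(0,T]}u^i_t\,|\dd H^i_t|,
\end{equation}
where the $u^i$ are positive weights. A Riemann sum along stopping times
$\tau_j$ corresponds to $H=X_{\tau_j}$ on $[\tau_j,\tau_{j+1})$. In finance,
$Y$ is a vector of prices, $X$ is an ideal hedge and $H$ is the portfolio
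actually held. We study
\begin{equation}\label{defv}
V_\epsilon=\inf_H E\left[\epsilon^{-2}\langle Z[H]\rangle_T+\epsilon\, C[H]\right]
\end{equation}
as $\epsilon\to0$. If $Y$ is a local martingale and the fees are $\epsilon^3C[H]$,
then $\epsilon^2V_\epsilon$ is the least possible sum of mean-squared error
and expected fees.

For $d=1$ the problem is well understood. Fukasawa~\cite{F11} extended the
limit theorem of Rootz\'en~\cite{Rootzen} to general stochastic partitions,
and obtained sharp lower bounds both for a given number of transactions and
for a given linear cost. Further cost functions and biased schemes were treated in
\cite{F14}, and integrands with jumps by Rosenbaum and Tankov~\cite{RT}.
The optimal no-trade band goes back to Whalley and Wilmott~\cite{WW}.
The bound for the number of transactions was carried over to $d\ge2$ by
Gobet and Landon~\cite{GL} and Gobet and Stazhynski~\cite{GS}, with exit times
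of ellipsoids as optimal schemes.

The bound for linear costs has had no explicit multidimensional counterpart.
Possama\"i, Soner and Touzi~\cite{PST} and Cai, Rosenbaum and Tankov~\cite{CRT}
related small-cost problems to the ergodic singular control of a
$d$-dimensional Brownian motion; see also Hynd~\cite{Hynd}.
This free boundary problem can be solved in special cases, notably for
independent assets as in Liu~\cite{Liu}. Grid methods, as in Muthuraman and
Kumar~\cite{MK}, are confined to small $d$. For many assets one uses periodic
rebalancing \cite{ELM}, linear rules \cite{GP,MS}, or one-step rules with an
approximate value function \cite{BS,BMOW}. The last two papers also give dual
bounds, to be computed case by case. We are not aware of an earlier a priori
guarantee which is uniform over the covariance matrices.

Here we prove such a guarantee. Let $\dd\langle X\rangle=\Sigma\,\dd t$ and
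$\dd\langle Y\rangle=Q\,\dd t$. For a positive definite diagonal matrix $D$ put
$P_D=D^{-1/2}(D^{1/2}QD^{1/2})^{1/2}D^{-1/2}$, and define
\begin{equation}\label{phiD}
\Phi(\Sigma,Q,u)=\inf_{D}\left\{\frac12\tr(\Sigma P_D)+\sum_{i=1}^d (u^i)^2D_{ii}\right\}.
\end{equation}
This is a convex minimization in $d$ variables. Our main result is
\[
\frac{1}{(12+4\log d)^{1/3}}\,E\int_0^T\Phi\,\dd t\ \le\
\liminf_{\epsilon\to0}V_\epsilon\ \le\ \limsup_{\epsilon\to0}V_\epsilon\ \le\
E\int_0^T\Phi\,\dd t .
\]
The lower bound holds for every adapted scheme. The upper bound is achieved by
keeping $P_D(X-H)$ in a box. The two sides differ by a factor less than $3.5$
for $1000$ assets, however ill-conditioned $\Sigma$ and $Q$ are.
The largest possible ratio between (\ref{phiD}) and the optimum turns out to be
$(1+o(1))(2\log d)^{1/3}$. We also find the best linear trading rule exactly.
We do not determine the exact optimum for general $(\Sigma,Q,u)$, nor the
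limit law of the error.

The one-dimensional bound of \cite{F11} rests on an inequality between
kurtosis and skewness. Its place is taken here by an inequality between the
Hessian of an optimal transport potential and a Fisher information matrix,
proved in Appendix~\ref{appB}.
Section~\ref{main} contains the main results and their proofs, apart from the
construction of the schemes, which occupies Section~\ref{effective}.
Delta hedging is discussed in Section~\ref{hedging} and linear rules in
Section~\ref{linear}.

\section{Bounds for the optimal loss}\label{main}
\subsection{Notation and conditions}
We work on a filtered probability space satisfying the usual conditions, with
a finite horizon $T>0$. Write $S_+$ and $S_{++}$ for the positive semidefinite
and the positive definite $d\times d$ matrices, $\preceq$ for their order, and
$|\cdot|$ for the Euclidean norm. Put $\cS=S_+\times S_{++}\times(0,\infty)^d$.
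For $\Theta=(\Sigma,Q,u)\in\cS$ we always write $U=\diag(u)$.

\begin{assu}\label{c1}
$Y$ is a continuous semimartingale and $X=X_0+B+M$, where $B$ is a continuous
adapted process of finite variation and $M$ is a continuous local martingale.
Moreover
\[
\langle M\rangle_t=\int_0^t\Sigma_s\,\dd s,\qquad
\langle Y\rangle_t=\int_0^tQ_s\,\dd s,
\]
and $\Theta_t=(\Sigma_t,Q_t,u_t)$ is a continuous adapted $\cS$-valued process.
\end{assu}

The next condition is used only for upper bounds. Let $|B|_t$ be the total
variation of $B$ on $[0,t]$ and $\bar u=1+\sup_{t\le T}|u_t|$.

\begin{assu}\label{c2}
\[
E\left[\int_0^T\tr\Sigma_t\,\dd t+\bar u\,|B|_T
+\bar u^2\left(1+\int_0^T\tr Q_t\,\dd t\right)\right]<\infty .
\]
\end{assu}

We speak of a \emph{Brownian model} if $\Theta$ is deterministic and constant
and $X=\sigma W$, where $W$ is a Brownian motion of the filtration and
$\sigma\sigma^\top=\Sigma$.

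A \emph{scheme} is an adapted c\`adl\`ag process $H$ of finite variation.
We allow a general norm $\|\cdot\|$ on $\R^d$ in the cost,
\[
C[H]=\int_{(0,T]}\|U_t\,\dd H_t\|,
\]
and define $V_\epsilon$ by (\ref{defv}). Let $\|\cdot\|_*$ be the dual norm and
$K$ its closed unit ball. Two settings are treated together.
\begin{itemize}
\item[(a)] $\|\cdot\|$ is the $\ell^1$ norm, as in (\ref{defz}). Then $K=[-1,1]^d$,
and we put $\cR=\{R\in S_+;\ R_{ii}\le1\text{ for all }i\}$.
\item[(b)] $\|\cdot\|$ is any norm, and $\cR$ is the convex hull of
$\{yy^\top;\ y\in K\}$.
\end{itemize}
In both, $\cR$ is compact and convex, contains $yy^\top$ for each $y\in K$, and
contains a nonsingular matrix. For $A\in S_{++}$ and $R\in S_+$ put
\begin{align*}
\Psi(A,\Theta)&=\frac12\tr(A^{-1}\Sigma)+\max_{R\in\cR}\tr(AQA\,URU),&
\Phi(\Theta)&=\inf_{A\in S_{++}}\Psi(A,\Theta),\\
G(R,\Theta)&=\inf_{A\in S_{++}}\left\{\frac12\tr(A^{-1}\Sigma)+\tr(AQA\,URU)\right\}.
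\end{align*}
Lemma~\ref{dual} shows that $\Phi$ agrees with (\ref{phiD}) in setting (a).
Since $\Psi$ is continuous, $\Phi$ is upper semicontinuous.

The Fisher information matrix of a Lipschitz probability density $\nu$ is
\[
J(\nu)=\int_{\{\nu>0\}}\frac{\nabla\nu\,\nabla\nu^\top}{\nu}\,\dd y .
\]
For $R\in S_{++}$, let $\kappa(R)$ be the infimum of the numbers $c$ such that
$J(\nu)\preceq cR^{-1}$ for some Lipschitz density $\nu$ vanishing outside $K$.

\subsection{Main results}
\begin{thm}\label{thm1}
In setting (a), under Condition~\ref{c1},
\begin{equation}\label{lower}
\liminf_{\epsilon\to0}V_\epsilon\ \ge\ \kappa^{-1/3}\,E\int_0^T\Phi(\Theta_t)\,\dd t
\end{equation}
with $\kappa=12+4\log d$. If Condition~\ref{c2} also holds, then
\begin{equation}\label{upper}
\limsup_{\epsilon\to0}V_\epsilon\ \le\ E\int_0^T\Phi(\Theta_t)\,\dd t,
\end{equation}
and the piecewise constant schemes of Section~\ref{effective} suffice for (\ref{upper}).
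\end{thm}

The theorem can be put in the product form of \cite{F11,F14}.
Let $H^n$ be schemes with $0<E\langle Z[H^n]\rangle_T\to0$. Apply (\ref{lower})
with $\epsilon_n=b\,(E\langle Z[H^n]\rangle_T)^{1/2}$ and optimize over $b>0$.
This gives
\[
\liminf_{n\to\infty}\,(E\,C[H^n])^2\,E\langle Z[H^n]\rangle_T
\ \ge\ \frac{4}{27\kappa}\left(E\int_0^T\Phi(\Theta_t)\,\dd t\right)^3 .
\]
By the arithmetic-geometric mean inequality, the schemes achieving
(\ref{upper}) satisfy the reverse bound with $1$ in place of $\kappa$.
For $d=1$ we have $\Phi=3(u^2\Sigma^2Q/16)^{1/3}$, a constant multiple of the
integrand in the linear cost bound of \cite{F11}.

The next theorem identifies the worst-case gap, including its constant.

\begin{thm}\label{thm2}
In setting (a), let $\Delta_d$ be the supremum of
$T\Phi(\Theta)/\limsup_{\epsilon\to0}V_\epsilon$ over the $d$-dimensional
Brownian models with $\Phi(\Theta)>0$. Then
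\[
\lim_{d\to\infty}\frac{\Delta_d}{(2\log d)^{1/3}}=1 .
\]
\end{thm}

For other norms the gap is controlled by the Gaussian type 2 constant $T_2$
of the dual norm. This is the least number such that
\[
E\Big\|\sum_jg_jy_j\Big\|_*^2\le T_2^2\sum_j\|y_j\|_*^2
\]
for all finite families $y_j$, where the $g_j$ are independent standard normal
variables. For an $\ell^p$ cost with $1<p\le2$ one has $T_2^2\le1/(p-1)$ in
every dimension.

\begin{thm}\label{thm3}
In setting (b), Theorem~\ref{thm1} holds with $\kappa=43\,T_2^2$.
Consider in particular the Euclidean norm and a Brownian model with
$\Sigma\in S_{++}$ and $U=I$. Put
$\vartheta=\lambda_{\max}(\Sigma)\lambda_{\max}(Q)^{1/2}/\tr(\Sigma Q^{1/2})$. Then
\[
\Phi(\Theta)=3\left(\frac{\tr(\Sigma Q^{1/2})}{4}\right)^{2/3},
\]
and, with an absolute constant $c$,
\[
(1-c\,\vartheta^{1/3})\,T\Phi(\Theta)\le\liminf_{\epsilon\to0}V_\epsilon
\le\limsup_{\epsilon\to0}V_\epsilon\le T\Phi(\Theta).
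\]
\end{thm}

If $\Sigma$ and $Q$ have bounded condition numbers, then $\vartheta=O(1/d)$,
so that the closed formula is exact in the limit $d\to\infty$.

\subsection{Proofs of the theorems}
\begin{lem}\label{dual}
The function $G$ is increasing in $R$, and $G(sR,\Theta)=s^{1/3}G(R,\Theta)$ for
$s>0$. Moreover
\begin{equation}\label{maxG}
\Phi(\Theta)=\max_{R\in\cR}G(R,\Theta)=\sup_{R\in\cR\cap S_{++}}G(R,\Theta).
\end{equation}
In setting (a), $\Phi$ is given by (\ref{phiD}), and
\begin{equation}\label{sdp}
\Phi(\Theta)=\inf\left\{\frac12\tr(A^{-1}\Sigma)+\sum_i(u^i)^2D_{ii};\
A\in S_{++},\ D\text{ diagonal},\ AQA\preceq D\right\}.
\end{equation}
\end{lem}
{\it Proof: }
Monotonicity is clear, and homogeneity follows on replacing $A$ by $s^{-1/3}A$.
The function $\frac12\tr(A^{-1}\Sigma)+\tr(AQAURU)$ is convex in $A$, its second
term being the squared Hilbert-Schmidt norm of $Q^{1/2}AUR^{1/2}$. It is affine in
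$R$. Theorem~\ref{fan} gives the first equality in (\ref{maxG}).
For the second, take a nonsingular $R_0\in\cR$ and note that
\[
G((1-\eta)R+\eta R_0,\Theta)\ge(1-\eta)^{1/3}G(R,\Theta).
\]

In setting (a), duality for strictly feasible semidefinite programs gives
\[
\max_{R\in\cR}\tr(AQAURU)=\min\Big\{\sum_i(u^i)^2D_{ii};\ D\text{ diagonal},\ AQA\preceq D\Big\},
\]
which proves (\ref{sdp}). The constraint is equivalent to
$A^{-1}DA^{-1}\succeq Q$. By Lemma~\ref{matrix}, it implies $A^{-1}\succeq P_D$,
and it holds with equality for $A^{-1}=P_D$. This proves (\ref{phiD}).
\hfill////

By Schur complements, (\ref{sdp}) is a semidefinite program. The objective in
(\ref{phiD}) is its partial minimum over $A$, and so is convex in $D$.

Let us call a number $\lambda$ \emph{certified at} $\Theta\in\cS$ if there are a
neighborhood $O$ of $\Theta$ in $\cS$ and a $C^2$ function $\varphi$, bounded
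together with its first two derivatives, such that
\begin{equation}\label{cert}
\nabla\varphi(x)\in U'K,\qquad
\frac12\tr(\Sigma'\nabla^2\varphi(x))+x^\top Q'x\ge\lambda
\end{equation}
for all $x\in\R^d$ and all $(\Sigma',Q',u')\in O$.
These are the dual constraints of the linear program in \cite{CRT}.
Every $\lambda\le0$ is certified by $\varphi=0$.
The following lemma is the main step.

\begin{lem}\label{certlem}
Let $\Theta\in\cS$ and $R\in\cR\cap S_{++}$. Every
$\lambda<\kappa(R)^{-1/3}G(R,\Theta)$ is certified at $\Theta$.
\end{lem}
{\it Proof: }
We may suppose $\lambda>0$. Choose $c>\kappa(R)$ and $\lambda_1$ with
\[
\lambda<\lambda_1<\lambda_2:=c^{-1/3}G(R,\Theta)=G(R/c,\Theta).
\]
Put $R_1=URU/c$. By the definition of $\kappa(R)$ and the change of variable
$y\mapsto Uy$, there is a Lipschitz density $\nu$ vanishing outside $UK$ with
$J(\nu)\preceq R_1^{-1}$.

Step a) Let $\mathcal C$ be the convex set of the smooth convex functions
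$\varphi$ with bounded Hessian and $\nabla\varphi\in UK$. Put
\[
c_0=\max_{y\in UK}y^\top\Sigma y,\qquad
\mathbb B=\{x;\ x^\top Qx\le\lambda_1+c_0\}.
\]
The set $\mathbb B$ is compact. Let $\mu$ be a probability measure on $\mathbb B$,
let $\eta>0$, and put $S=\int xx^\top\dd\mu+\eta I$. Let $A\in S_{++}$ solve
$AR_1A=S$. Lemma~\ref{key} provides $\varphi\in\mathcal C$ with
$\int\nabla^2\varphi\,\dd\mu\succeq A^{-1}$. Hence
\begin{align*}
\int\left(\frac12\tr(\Sigma\nabla^2\varphi)+x^\top Qx\right)\dd\mu
&\ge\frac12\tr(A^{-1}\Sigma)+\tr(QAR_1A)-\eta\tr Q\\
&\ge\lambda_2-\eta\tr Q .
\end{align*}
So, for each $\mu$, the supremum of the left hand side over $\mathcal C$ is at
least $\lambda_2$. The left hand side is affine in $\varphi$, and affine and weakly
continuous in $\mu$. The measures $\mu$ form a weakly compact convex set.
By Theorem~\ref{fan} there is a single $\varphi_1\in\mathcal C$ such that
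\begin{equation}\label{onB}
\frac12\tr(\Sigma\nabla^2\varphi_1(x))+x^\top Qx\ge\lambda_1,\qquad x\in\mathbb B.
\end{equation}

Step b) Take a bounded smooth $g:\R\to\R$ with $0\le g'\le1$ and $|g''|\le1$,
equal to the identity on a neighborhood of $\varphi_1(\mathbb B)$.
The function $\varphi_2=g\circ\varphi_1$ is bounded with its first two derivatives,
and $\nabla\varphi_2\in UK$. Since $\varphi_1$ is convex,
\[
\tr(\Sigma\nabla^2\varphi_2)\ge-\nabla\varphi_1^\top\Sigma\nabla\varphi_1\ge-c_0 .
\]
Thus $\varphi_2$ satisfies the inequality in (\ref{onB}) outside $\mathbb B$ as
well as on $\mathbb B$.

Step c) Put $\varphi=r\varphi_2$, where $\lambda/\lambda_1<r<1$.
For $(\Sigma',Q',u')$ close enough to $\Theta$ we have $rUK\subset U'K$,
$Q'\succeq rQ$ and
\[
\sup_x\frac12\left|\tr((\Sigma'-\Sigma)\nabla^2\varphi(x))\right|\le r\lambda_1-\lambda .
\]
Then (\ref{cert}) holds.
\hfill////

\begin{lem}\label{transfer}
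Let $f:\cS\to[0,\infty)$ be upper semicontinuous, and suppose that every
$\lambda<f(\Theta)$ is certified at $\Theta$, for each $\Theta\in\cS$.
Under Condition~\ref{c1},
\[
\liminf_{\epsilon\to0}V_\epsilon\ge E\int_0^Tf(\Theta_t)\,\dd t .
\]
\end{lem}
{\it Proof: }
Fix $\eta>0$. By separability, $\cS$ is covered by countably many relatively
open balls $O_k$, with centers $\Theta^k$ and radii $r_k$, having the following
property. There are $\lambda_k\ge0$ and a function $\varphi_k$ as above such that
both (\ref{cert}) and $f\le\lambda_k+2\eta$ hold at all points of $\cS$ within
distance $2r_k$ of $\Theta^k$. Indeed, one can take
$\lambda_k=(f(\Theta^k)-\eta)_+$ and $r_k$ small.

Fix integers $N$ and $m$, and put $t_j=jT/m$. Let $k_j$ be the least $k\le N$
with $\Theta_{t_j}\in O_k$, and put
\[
\sigma_j=t_{j+1}\wedge\inf\left\{t\ge t_j;\
|\Theta_t-\Theta^{k_j}|\ge2r_{k_j}\text{ or }|B|_t\ge N\right\}.
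\]
If there is no such $k$, put $\sigma_j=t_j$ and omit the corresponding term below.
Let $H$ be any scheme, $z=(X-H)/\epsilon$ and $\varphi=\varphi_{k_j}$.
It\^o's formula on $(t_j,\sigma_j]$ gives
\[
\epsilon^2\varphi(z_{\sigma_j})-\epsilon^2\varphi(z_{t_j})
=\epsilon\int\nabla\varphi(z_{t-})\cdot\dd X_t
+\frac12\int\tr(\Sigma_t\nabla^2\varphi(z_t))\,\dd t+I_j,
\]
where $I_j$ collects the contributions of the continuous part and the jumps of
$H$. On this interval $\nabla\varphi$ takes values in $U_tK$, so that
$|I_j|\le\epsilon\int\|U_t\,\dd H_t\|$. The second part of (\ref{cert}) now yields
\begin{multline*}
\int z_t^\top Q_tz_t\,\dd t+\epsilon\int\|U_t\,\dd H_t\|\\
\ge\lambda_{k_j}(\sigma_j-t_j)-2\epsilon^2\sup|\varphi|
+\epsilon\int\nabla\varphi(z_{t-})\cdot(\dd M_t+\dd B_t).
\end{multline*}
The integral against $M$ has bounded quadratic variation and hence mean zero.
The variation of $B$ over all the intervals is at most $N$.
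Note also that $\epsilon^{-2}\langle Z[H]\rangle_T=\int_0^Tz_t^\top Q_tz_t\,\dd t$.
Summing over $j$ we obtain, with a remainder which does not depend on $H$,
\[
V_\epsilon\ge E\sum_{j<m}\lambda_{k_j}(\sigma_j-t_j)-O(\epsilon).
\]

Suppose that $\Theta_t(\omega)\in O_1\cup\dots\cup O_N$ and $|B|_T(\omega)<N$.
By uniform continuity of the path of $\Theta$, for all large $m$ the interval
$[t_j,t_{j+1})$ containing $t$ has $k_j$ defined, $\sigma_j=t_{j+1}$ and
$\lambda_{k_j}\ge f(\Theta_t)-2\eta$.
Let first $\epsilon\to0$, then $m\to\infty$ using Fatou's lemma, and finally
$N\to\infty$ and $\eta\to0$.
\hfill////

Let us record a consequence for Brownian models. Applying the last two lemmas
with $f$ a multiple of the indicator of the point $\Theta$, we get
\begin{equation}\label{refined}
\liminf_{\epsilon\to0}V_\epsilon\ge T\,\kappa(R)^{-1/3}G(R,\Theta),
\qquad R\in\cR\cap S_{++}.
\end{equation}

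\medskip
{\it Proof of Theorem~\ref{thm1}: }
Every $R\in\cR$ has $\lambda_{\max}(R)\le\tr R\le d$. By Lemma~\ref{cube},
$\kappa(R)\le\kappa=12+4\log d$ for all nonsingular $R\in\cR$.
By (\ref{maxG}) and Lemma~\ref{certlem}, the function $f=\kappa^{-1/3}\Phi$
satisfies the hypothesis of Lemma~\ref{transfer}. This proves (\ref{lower}).
The bound (\ref{upper}) is Proposition~\ref{scheme}.
\hfill////

\medskip
By (\ref{refined}) and Lemma~\ref{cube}, in a Brownian model one may replace
$d$ in $12+4\log d$ by $\max\{1,\lambda_{\max}(R)\}$, for any maximizer $R$ in
(\ref{maxG}). If $R$ is singular, use $(1-\eta)R+\eta I$ and let $\eta\to0$.

\medskip
{\it Proof of Theorem~\ref{thm2}: }
The last assertion of Lemma~\ref{cube}, with (\ref{maxG}) and (\ref{refined}),
gives $\Delta_d^3\le(2+o(1))\log d$. For the converse we construct a market with
many assets and few risk factors. Fix $\eta\in(0,1/2)$ and put
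$k=\lceil(\log d)^2\rceil$.

Step a) For large $d$ there are $a_1,\dots,a_d\in\R^k$ and $\rho>0$ with
\begin{equation}\label{poly}
|a_i|\le1,\qquad \min_{|v|=1}\max_i|a_i\cdot v|\ge\rho,\qquad
k\rho^2=\left(\frac{2(1-\eta)}{(1+\eta)^2}+o(1)\right)\log d .
\end{equation}
This is a classical fact on random polytopes (see \cite{Gluskin}); we include
the argument. Let $g_1,\dots,g_d$ be independent standard normal vectors in $\R^k$.
With probability at least $1-de^{-\eta^2k/2}$, all of them have length at most
$(1+\eta)\sqrt k$. Put $s=(2(1-\eta)\log d)^{1/2}$. For a unit vector $v$ and large $d$,
\[
P\left[\max_i|g_i\cdot v|<s\right]\le\exp\left(-d\,P[|g_1\cdot v|\ge s]\right)
\le\exp(-d^{\eta/2}).
\]
The unit sphere has a $k^{-1/2}$-net with at most $(3\sqrt k)^k$ points. A union
bound shows that, with probability tending to one, $\max_i|g_i\cdot v|\ge s-2$ for
every unit $v$. Take $a_i=g_i/((1+\eta)\sqrt k)$ and $\rho=(s-2)/((1+\eta)\sqrt k)$.

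Step b) Let $L$ be the $k\times d$ matrix with columns $a_i$, and put
$\sigma=L^\top(LL^\top)^{-1}$, so that $L\sigma=I$. Consider the Brownian model
\[
X=\sigma W,\qquad Q=L^\top L+\zeta I,\qquad U=I,
\]
with $W$ of dimension $k$ and $\zeta>0$. The matrix $R=L^\top L$ belongs to $\cR$.
For $A\in S_{++}$ put $A'=LAL^\top$. The block matrix with diagonal blocks
$\sigma^\top A^{-1}\sigma$, $A'$ and off-diagonal blocks $I$ is a Gram matrix. Hence
$\sigma^\top A^{-1}\sigma\succeq(A')^{-1}$. Also $\tr(AQAR)\ge\tr((A')^2)$.
Therefore, for every $\zeta$,
\begin{equation}\label{philow}
\Phi(\Theta)\ge k\min_{a>0}\left(\frac1{2a}+a^2\right)=3\cdot16^{-1/3}k .
\end{equation}

Step c) By (\ref{poly}), the convex hull of the $\pm a_i$ contains the ball of
radius $\rho$. For $z\in\R^k$, let $\xi(z)$ be the point of least Euclidean norm in
$\{\xi;\ L\xi=z,\ \|\xi\|\le|z|/\rho\}$. The map $\xi$ is Borel and odd.
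By Brownian scaling, $\limsup V_\epsilon$ is at most $T$ times the long-run
average of the expected loss of any scheme with $\epsilon=1$.

Fix $b,m>0$. On $[0,m)$, let $z$ solve $\dd z=\dd W-bz\,\dd t$ with $z_0=0$, and let
$\dd H=\xi(bz)\,\dd t$ with $H_0=0$. Then $x=X-H$ satisfies $Lx=z$.
At time $m$, trade so as to make $x$ zero, and start afresh. We have
\[
E|z_t|^2\le\frac k{2b},\qquad
E\|\xi(bz_t)\|\le\frac1\rho\left(\frac{bk}2\right)^{1/2}.
\]
Since $\xi$ is odd and of linear growth, the ergodic theorem for the
Ornstein-Uhlenbeck process gives $E\|x_{m-}\|=o(m)$ as $m\to\infty$.
So the average loss is at most
\[
\frac k{2b}+\frac1\rho\left(\frac{bk}2\right)^{1/2}+\frac{E\|x_{m-}\|}m
+\frac\zeta m\int_0^mE|x_t|^2\,\dd t .
\]
The last two terms are arbitrarily small if we take first $m$ large and then
$\zeta$ small. The minimum over $b$ of the first two is
$3\cdot16^{-1/3}k\,(k\rho^2)^{-1/3}$. With (\ref{philow}) this gives
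$\Delta_d^3\ge k\rho^2$. Let $d\to\infty$ and then $\eta\to0$.
\hfill////

\medskip
{\it Proof of Theorem~\ref{thm3}: }
The first assertion is proved as Theorem~\ref{thm1}, with Lemma~\ref{general} in
place of Lemma~\ref{cube}. For the Euclidean norm,
$\cR=\{R\in S_+;\ \tr R\le1\}$. Put $t=\tr(\Sigma Q^{1/2})$, $a=(t/4)^{1/3}$,
$A=aQ^{-1/2}$ and
\[
R=\frac2t\int_0^\infty e^{-sQ^{1/2}}Q^{1/2}\Sigma Q^{1/2}e^{-sQ^{1/2}}\,\dd s .
\]
Then $R\in S_{++}$, $\tr R=1$, and
$Q^{1/2}R+RQ^{1/2}=(2/t)Q^{1/2}\Sigma Q^{1/2}$. The last identity is equivalent to
\[
QAR+RAQ=\frac12A^{-1}\Sigma A^{-1},
\]
which says that $A$ is a critical point of the convex function defining
$G(R,\Theta)$. Hence
\[
G(R,\Theta)=\frac t{2a}+a^2=\Psi(A,\Theta),
\]
and this common value $3a^2$ is $\Phi(\Theta)$.
From $\Sigma\preceq\lambda_{\max}(\Sigma)I$ we get $\lambda_{\max}(R)\le\vartheta$.
If $\vartheta\le1/64$, apply Lemma~\ref{general} with $s=\vartheta^{1/6}$,
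noting that $m\le1$ and $\ell\le\vartheta^{1/2}$ there. This gives
$\kappa(R)\le1+O(\vartheta^{1/3})$, and (\ref{refined}) completes the proof.
If $\vartheta>1/64$, the lower bound is trivial for $c\ge4$.
\hfill////

\section{Effective schemes}\label{effective}
Let $A$ be an adapted c\`adl\`ag process with values in a fixed compact subset of
$S_{++}$, and let $0<\epsilon<1$. Put $A^\epsilon_t=A_{\epsilon\lfloor t/\epsilon\rfloor}$.
The portfolio is reviewed at the times
\[
\tau_0=0,\qquad
\tau_{j+1}=\inf\left\{t>\tau_j;\ |X_t-X_{\tau_j}|\ge\epsilon^2
\text{ or }t\in\epsilon\mathbb N\right\},
\]
which are passage times of the kind used by Karandikar~\cite{Kar}.
Almost surely only finitely many of them lie in $[0,T]$.
Let $H^\epsilon_0=X_0$, and let $H^\epsilon$ be constant between these times.
At $\tau_j$, $j\ge1$, put $x=X_{\tau_j}-H^\epsilon_{\tau_j-}$ and trade the unique
minimizer of
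\begin{equation}\label{prox}
\xi\mapsto\frac12(x-\xi)^\top(A^\epsilon_{\tau_j})^{-1}(x-\xi)+\epsilon\|U_{\tau_j}\xi\| .
\end{equation}
No trade takes place if $x\in\epsilon A^\epsilon_{\tau_j}U_{\tau_j}K$.
In setting (a) this region is a parallelepiped, and (\ref{prox}) is a quadratic
program. One-step rules of this form appear in \cite{BMOW}.

\begin{prop}\label{scheme}
Under Conditions~\ref{c1} and \ref{c2}, in either setting,
\begin{equation}\label{perf}
\limsup_{\epsilon\to0}E\left[\epsilon^{-2}\langle Z[H^\epsilon]\rangle_T
+\epsilon\,C[H^\epsilon]\right]\le E\int_0^T\Psi(A_t,\Theta_t)\,\dd t .
\end{equation}
The infimum of the right hand side over $A$ is $E\int_0^T\Phi(\Theta_t)\,\dd t$.
\end{prop}
{\it Proof: }
Put $x_t=X_t-H^\epsilon_t$. Below, $c$ denotes constants which do not depend on
$\epsilon$. The first order condition for (\ref{prox}) gives
$x_{\tau_j}=\epsilon A^\epsilon_{\tau_j}U_{\tau_j}y_j$ with $y_j\in K$.
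For $t\in[\tau_j,\tau_{j+1})$ we have $A^\epsilon_t=A^\epsilon_{\tau_j}$,
$t-\tau_j\le\epsilon$ and $|x_t-x_{\tau_j}|\le\epsilon^2$.
Hence $|x_t|\le c\,\epsilon\bar u$, and at each continuity point $t$ of $A$,
\[
\limsup_{\epsilon\to0}\epsilon^{-2}x_t^\top Q_tx_t
\le\max_{y\in K}|Q_t^{1/2}A_tU_ty|^2\le\max_{R\in\cR}\tr(A_tQ_tA_tU_tRU_t).
\]
Since $\epsilon^{-2}x_t^\top Q_tx_t\le c\,\bar u^2\tr Q_t$, Fatou's lemma bounds
the error term in (\ref{perf}) by the contribution of the second term of $\Psi$.

For the cost, put $\Pi_t=\frac12x_t^\top(A^\epsilon_t)^{-1}x_t$.
Comparing the minimizer of (\ref{prox}) with $\xi=0$, we get
\[
\Pi_{\tau_j}+\epsilon\|U_{\tau_j}\Delta H^\epsilon_{\tau_j}\|
\le\Pi_{\tau_j-}+c\,\epsilon^2\bar u^2\,1_{\{\tau_j\in\epsilon\mathbb N\}}.
\]
The last term accounts for the change of $A^\epsilon$. Apply It\^o's formula
between the $\tau_j$, and use $\Pi_0=0$ and $\Pi_T\ge0$. This gives
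\begin{multline*}
\epsilon\,C[H^\epsilon]\le\frac12\int_0^T\tr((A^\epsilon_t)^{-1}\Sigma_t)\,\dd t\\
+\int_0^T(A^\epsilon_{t-})^{-1}x_{t-}\cdot\dd M_t
+c\,\epsilon\left(\bar u|B|_T+\bar u^2\right).
\end{multline*}
The square root of the quadratic variation of the stochastic integral is at most
$c\,\bar u(\int_0^T\tr\Sigma_t\,\dd t)^{1/2}$, which is integrable. So this integral
has mean zero. Dominated convergence now gives (\ref{perf}).

Finally, let $A^1,A^2,\dots$ be dense in $S_{++}$, and let $k_N(\Theta)$ be the
least index minimizing $\Psi(A^k,\Theta)$ over $k\le N$. Take $A_t=A^k$ with
$k=k_N(\Theta_{\lfloor mt\rfloor/m})$. By continuity,
$\Psi(A_t,\Theta_t)\to\min_{k\le N}\Psi(A^k,\Theta_t)$ as $m\to\infty$.
This minimum decreases to $\Phi(\Theta_t)$ as $N\to\infty$.
Both limits pass under $E\int_0^T\dd t$, because
$\Psi(A^k,\Theta_t)\le c_k(\tr\Sigma_t+\bar u^2\tr Q_t)$.
\hfill////

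\section{Delta hedging with many assets}\label{hedging}
Let $Y$ be a local martingale of positive discounted prices, and let $p(t,Y_t)$
be the discounted value of a claim, with $p$ smooth. The delta hedge is
$X_t=\nabla p(t,Y_t)$, so that
\[
\Sigma_t=\Gamma_tQ_t\Gamma_t,\qquad \Gamma_t=\nabla^2p(t,Y_t).
\]
A proportional fee $\epsilon^3c_i$ on asset $i$ corresponds to $u^i=c_iY^i$.
Suppose that Conditions~\ref{c1} and \ref{c2} hold on $[0,T]$.
The hedger computes $D$ from (\ref{phiD}) and takes $A=P_D^{-1}$, approximated
if necessary as in the last part of the proof of Proposition~\ref{scheme}.
She does nothing as long as
\[
|(P_D(X-H))_i|\le\epsilon u^i\quad\text{for all }i,
\]
and otherwise trades according to (\ref{prox}). By Theorem~\ref{thm1}, no
strategy can asymptotically reduce the sum of mean-squared error and fees by more
than the factor $(12+4\log d)^{1/3}$.

Two familiar rules have no such guarantee, even in Brownian models with $d=2$.
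The first is rebalancing to the target at equidistant times.
With period $h\epsilon^2$, its limiting loss per unit time is
\[
\frac h2\tr(Q\Sigma)+\left(\frac2{\pi h}\right)^{1/2}\sum_iu^i\Sigma_{ii}^{1/2};
\]
compare \cite{ELM}. Take $\Sigma=I$, $Q=\diag(1,\zeta^2)$ and $u=(\zeta,1)$.
The loss is then at least $3(4\pi)^{-1/3}$ for all $h$, whereas
$\Phi=6(\zeta^2/16)^{1/3}\to0$ as $\zeta\to0$.

The second is to apply the one-dimensional band to each asset separately.
Take $\Sigma=\diag(1,0)$, $Q=vv^\top+\zeta I$ with $v=(1,1)^\top$, and $u=(1,\zeta)$.
This rule never trades the second asset, so its loss stays bounded away from
zero, by Theorem~\ref{thm1} with $d=1$. On the other hand, for fixed $D$ we have
$P_D\to vv^\top/(\tr D)^{1/2}$ as $\zeta\to0$. Hence
\[
\limsup_{\zeta\to0}\Phi\le\inf_D\left\{\frac1{2(\tr D)^{1/2}}+D_{11}\right\}=0 .
\]
The gain comes from using the cheap asset as a substitute for the expensive one.

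\section{Linear trading rules}\label{linear}
Linear costs are often replaced by quadratic ones, for which the optimal trading
rate is linear in the deviation from the target \cite{GP,MMS}.
The use of linear rules under other costs was studied in \cite{MS,BIMS}.
We determine the best such rule and its worst-case loss.

Consider a Brownian model in setting (a) and the scheme
\[
\dd H_t=\epsilon^{-2}\Lambda(X_t-H_t)\,\dd t,\qquad H_0=X_0,
\]
where the eigenvalues of the matrix $\Lambda$ have positive real parts.
Then $(X-H)/\epsilon$ is an Ornstein-Uhlenbeck process in the time $t/\epsilon^2$.
Its stationary covariance $S$ solves $\Lambda S+S\Lambda^\top=\Sigma$.
So the expectation in (\ref{defv}) converges to $Tv(\Lambda)$, where
\[
v(\Lambda)=\tr(QS)+\gamma\sum_iu^i(\Lambda S\Lambda^\top)_{ii}^{1/2},
\qquad\gamma=\sqrt{2/\pi}.
\]

\begin{prop}\label{linprop}
We have $\inf_\Lambda v(\Lambda)=(2/\pi)^{1/3}\Phi(\Theta)$. The infimum is
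unchanged if $\Lambda$ is restricted to the matrices $\theta DP_D$, with
$\theta>0$ and $D$ positive definite and diagonal.
\end{prop}
{\it Proof: }
Let $R\in\cR\cap S_{++}$ and $\eta>0$. Let $A\in S_{++}$ solve $AURUA=S+\eta I$,
and put $P=A^{-1}$. Then $(PSP)_{ii}\le(u^i)^2$. By the Cauchy-Schwarz inequality,
\[
\frac12\tr(P\Sigma)=\sum_i(\Lambda SP)_{ii}
\le\sum_iu^i(\Lambda S\Lambda^\top)_{ii}^{1/2}.
\]
Hence
\[
v(\Lambda)+\eta\tr Q\ge\frac\gamma2\tr(A^{-1}\Sigma)+\tr(AQAURU)
\ge\gamma^{2/3}G(R,\Theta),
\]
where the last step follows on replacing $A$ by $\gamma^{1/3}A$.
Together with (\ref{maxG}), this gives $v(\Lambda)\ge\gamma^{2/3}\Phi(\Theta)$.

Conversely, let $P=P_D$ and $\Lambda=\theta DP$, which has positive eigenvalues.
Put $p=\frac12\tr(P\Sigma)$ and $r=\sum_i(u^i)^2D_{ii}$. Since $PDP=Q$, we have
$p=\tr(P\Lambda S)=\theta\tr(QS)$. Moreover
\[
\sum_iu^i(\Lambda S\Lambda^\top)_{ii}^{1/2}
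=\theta\sum_iu^iD_{ii}(PSP)_{ii}^{1/2}
\le\theta\left(r\tr(DPSP)\right)^{1/2}=(\theta rp)^{1/2}.
\]
So $v(\Lambda)\le p/\theta+\gamma(\theta rp)^{1/2}$. The infimum of this over
$\theta$ is
\[
3(\gamma^2p^2r/4)^{1/3}\le\gamma^{2/3}(p+r).
\]
Now use (\ref{phiD}).
\hfill////

The rule $\Lambda=\theta DP_D$ is the optimal one for a quadratic cost
proportional to $\int\dot H^\top D^{-1}\dot H\,\dd t$. Thus (\ref{phiD}) tells how
to calibrate a quadratic proxy to given linear costs. By Theorem~\ref{thm1}, the
best linear rule is within the factor $((24+8\log d)/\pi)^{1/3}$ of the optimum.
This factor is less than $3$ for $d\le1000$. By Theorem~\ref{thm2}, the worst-case
ratio of the best linear rule to the optimum is asymptotic to
$((4/\pi)\log d)^{1/3}$. We do not know whether the schemes of
Section~\ref{effective}, with the best choice of $A$, are within an absolute
constant of the optimum.

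\begin{appendix}
\section{Auxiliary results}
We use the following form of the minimax theorem; see Fan~\cite{Fan}.

\begin{thm}\label{fan}
Let $\mathcal X$ be a compact convex subset of a Hausdorff topological vector
space and $\mathcal Y$ a convex subset of a vector space. Let
$F:\mathcal X\times\mathcal Y\to\R$ be convex and continuous in the first
variable and concave in the second. Then
\[
\min_{\mathcal X}\sup_{\mathcal Y}F=\sup_{\mathcal Y}\min_{\mathcal X}F .
\]
\end{thm}

\begin{lem}\label{matrix}
For $R,S\in S_{++}$, the matrix $A=R^{-1/2}(R^{1/2}SR^{1/2})^{1/2}R^{-1/2}$
belongs to $S_{++}$ and solves $ARA=S$. If $N$ is symmetric and $NRN\preceq S$,
then $N\preceq A$. If $N\in S_{++}$ and $NRN\succeq S$, then $N\succeq A$.
\end{lem}
{\it Proof: }
The hypotheses compare $(R^{1/2}NR^{1/2})^2$ with $(R^{1/2}AR^{1/2})^2$.
The square root is operator monotone, and $N'\preceq((N')^2)^{1/2}$ for every
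symmetric $N'$, with equality if $N'\in S_+$.
\hfill////

The next two lemmas bound $\kappa(R)$. The cosine cutoff is suggested by the
density of least Fisher information on an interval; see Bickel~\cite{Bickel}.

\begin{lem}\label{cube}
In setting (a), let $R\in\cR\cap S_{++}$ and $\theta\ge\max\{1,\lambda_{\max}(R)\}$.
Then $\kappa(R)\le12+4\log\theta$. Moreover $\kappa(R)\le(2+o(1))\log\theta$ as
$\theta\to\infty$, uniformly in $d$ and $R$.
\end{lem}
{\it Proof: }
Fix $a>0$. Let $\chi(s)$ be $1$ for $|s|\le a$, $\cos(\pi(|s|-a)/2)$ for
$a\le|s|\le a+1$, and $0$ otherwise. Let $\nu$ be the density proportional to
\[
\exp\left(-\frac12y^\top R^{-1}y\right)\prod_i\chi(y_i)^2 .
\]
It has compact support, and both $\sqrt\nu$ and $\nabla\nu$ are Lipschitz.
Since $\int\nabla^2\nu\,\dd y=0$,
\[
J(\nu)=-\int_{\{\nu>0\}}\nu\,\nabla^2\log\nu\,\dd y=R^{-1}+\diag(h_1,\dots,h_d),
\]
where
\[
h_i=\frac{\pi^2}2\int_{\{a<|y_i|<a+1\}}\frac{\nu(y)}{\chi(y_i)^2}\,\dd y .
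\]
Let $\xi$ be a centered normal vector with covariance $R$. The $i$-th marginal of
$\nu$ is proportional to $\phi_i\chi^2F_i$, where $\phi_i$ is the density of $\xi_i$ and
\[
F_i(s)=E\Big[\prod_{j\ne i}\chi(\xi_j)^2\,\Big|\,\xi_i=s\Big].
\]
The function $\chi$ is even and log-concave. Marginals of log-concave functions are
log-concave (Pr\'ekopa~\cite{Prekopa}), so $F_i$ is even and log-concave, and hence
nonincreasing in $|s|$. Let $p$ be the probability that a standard normal variable
exceeds $a$ in absolute value. Comparing $F_i$ with $F_i(a)$ and using $R_{ii}\le1$,
we get
\[
h_i\le\frac{\pi^2}2\,\frac{\int_{|s|>a}\phi_iF_i\,\dd s}{\int_{|s|\le a}\phi_iF_i\,\dd s}
\le\frac{\pi^2p}{2(1-p)} .
\]
Now use $I\preceq\theta R^{-1}$, and shrink $\nu$ by the factor $1+a$ so that it
vanishes outside $K$. This gives
\[
\kappa(R)\le(1+a)^2\left(1+\frac{\pi^2\theta p}{2(1-p)}\right).
\]
Recall that $p\le\sqrt{2/\pi}\,e^{-a^2/2}/a$. The choice $a^2=2\log\theta$ proves
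the second assertion. The choice $a^2=2\log(6\theta)$ gives $p\le1/(14\theta)$, so that
\[
\kappa(R)\le1.38\,(1+a)^2\le2a^2+4.8\le12+4\log\theta .
\]
The middle inequality holds because $0.62a^2-2.76a+3.42$ has no real root.
\hfill////

\begin{lem}\label{general}
In setting (b), let $R\in\cR\cap S_{++}$. With $g$ a standard normal vector, put
$m=E\|R^{1/2}g\|_*$ and $\ell=\max\{|R^{1/2}\xi|;\ \|\xi\|\le1\}$.
For every $s\in(0,1)$,
\[
\kappa(R)^{1/2}\le\left(m+\frac{\pi\ell}{2s}\right)
\left(1+\frac{2s^2}{\sqrt{1-s^2}}\right).
\]
In particular $\kappa(R)\le43\,T_2^2$.
\end{lem}
{\it Proof: }
The function $N(y)=\|R^{1/2}y\|_*$ is $\ell$-Lipschitz. Put
\[
\chi=\cos\left(\min\left\{\frac s\ell(N-m)_+,\ \frac\pi2\right\}\right),
\qquad \beta=E[\chi(g)^2].
\]
The Gaussian Poincar\'e inequality gives $\mathrm{Var}\,N(g)\le\ell^2$, so that
$\beta\ge1-s^2$. Also $|\nabla\chi|^2\le s^2(1-\chi^2)$ almost everywhere.
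Let $\nu$ be the standard normal density multiplied by $\chi^2/\beta$.
For a unit vector $v$ put $j=v^\top J(\nu)v$ and $c=\int(v\cdot y)^2\nu\,\dd y$.
Integration by parts gives $\int(v\cdot y)\,\partial_v\nu\,\dd y=-1$, whence
$jc\ge1$. On $\{\nu>0\}$ we have $\partial_v\log\nu+v\cdot y=2\partial_v\chi/\chi$.
Squaring this and integrating against $\nu$, we obtain
\[
j+c-2=\frac4\beta E[(\partial_v\chi(g))^2]\le\frac{4s^4}{1-s^2}.
\]
Hence $(j^{1/2}-j^{-1/2})^2\le4s^4/(1-s^2)$, and so $j^{1/2}\le1+2s^2/\sqrt{1-s^2}$.
Put $r=m+\pi\ell/(2s)$. The image of $\nu$ under $y\mapsto R^{1/2}y/r$ vanishes
outside $K$, and its Fisher information is $r^2R^{-1/2}J(\nu)R^{-1/2}$.
This proves the first bound.

Write $R=\sum_it_iy_iy_i^\top$ as a convex combination with $y_i\in K$.
Then $\ell\le1\le T_2$. Also $m\le T_2$, because $R^{1/2}g$ has the law of
$\sum_ig_i\sqrt{t_i}\,y_i$. Take $s=1/2$ and note that
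$(1+\pi)^2(1+1/\sqrt3)^2<43$.
\hfill////

\section{Hessian-information inequality}\label{appB}
The use of a transport potential as a test function is borrowed from the
transport proofs of isoperimetric and Sobolev inequalities; see \cite{CNV}.
Second differences of such potentials were exploited by Caffarelli~\cite{Caf},
and Kolesnikov~\cite{Kol} bounded their Hessians from above by Fisher information.
We need a lower bound in the matrix order, which depends on the source measure
only through its second moments.

\begin{lem}\label{key}
Let $K'\subset\R^d$ be compact and convex, and let $\nu$ be a Lipschitz
probability density vanishing outside $K'$. Let $\mu$ be a compactly supported
probability measure. Suppose that $R,S\in S_{++}$ satisfy
\[
J(\nu)\preceq R^{-1},\qquad S-\int xx^\top\dd\mu\in S_{++},
\]
and let $A\in S_{++}$ solve $ARA=S$. Then there is a smooth convex function
$\varphi$ with bounded Hessian such that
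\[
\nabla\varphi(x)\in K'\ \text{ for all }x,\qquad
\int\nabla^2\varphi\,\dd\mu\succeq A^{-1}.
\]
\end{lem}
{\it Proof: } Note that $A$ is the matrix of Lemma~\ref{matrix}, by uniqueness of
the positive square root.

Step a) Take a smooth even probability density $\rho$ with support so small that
$\mu'=\mu*\rho$ satisfies $\int xx^\top\dd\mu'\preceq S$.
We use the Kantorovich duality for compactly supported measures
\cite[Chapter~1]{San}. It provides random vectors $\xi$ and $\eta$, with laws
$\mu'$ and $\nu$, and a continuous function $\psi_0$ on $K'$, such that
\[
\varphi_0(x):=\max_{y\in K'}\{x\cdot y-\psi_0(y)\}
\quad\text{satisfies}\quad
\varphi_0(\xi)+\psi_0(\eta)=\xi\cdot\eta\quad\text{a.s.}
\]
The function $\varphi_0$ is convex and Lipschitz, with gradient in $K'$ almost
everywhere. So $\varphi=\varphi_0*\rho$ is smooth and convex, its gradient lies in
$K'$, and its Hessian is bounded.

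Let $\mathbb B$ be a closed ball containing the support of $\mu'$ in its interior.
Define the convex Lipschitz function
\[
\psi(y)=\max_{x\in\mathbb B}\{x\cdot y-\varphi_0(x)\},\qquad y\in\R^d .
\]
We have $\psi\le\psi_0$ on $K'$. Consequently
\begin{equation}\label{young}
\varphi_0(x)+\psi(y)\ge x\cdot y\quad(x\in\mathbb B,\ y\in\R^d),\qquad
\varphi_0(\xi)+\psi(\eta)=\xi\cdot\eta\quad\text{a.s.}
\end{equation}
In particular $\xi$ is a subgradient of $\psi$ at $\eta$. As $\eta$ has a density,
$\xi=\nabla\psi(\eta)$ almost surely.

Step b) Put
\[
N=-\int\nabla\psi\,\nabla\nu^\top\dd y=E\left[\xi\,(-\nabla\log\nu(\eta))^\top\right].
\]
The matrix $N$ is symmetric, as one sees by mollifying $\psi$ and integrating by
parts. The second moment matrix of $(\xi,-\nabla\log\nu(\eta))$ is positive
semidefinite, and its diagonal blocks are dominated by $S$ and $R^{-1}$. Hence
\[
\begin{pmatrix}S&N\\N&R^{-1}\end{pmatrix}\succeq0,
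\qquad\text{that is,}\qquad NRN\preceq S .
\]
By Lemma~\ref{matrix}, $N\preceq A$.

Step c) Let $v,w\in\R^d$, and let $h>0$ be so small that $\xi\pm hv\in\mathbb B$
almost surely. Apply (\ref{young}) at $(\xi+hv,\eta+hw)$, at $(\xi-hv,\eta-hw)$
and at $(\xi,\eta)$. We obtain
\begin{multline*}
\left[\varphi_0(\xi+hv)+\varphi_0(\xi-hv)-2\varphi_0(\xi)\right]\\
+\left[\psi(\eta+hw)+\psi(\eta-hw)-2\psi(\eta)\right]\ge2h^2\,v\cdot w .
\end{multline*}
The expectation of the first bracket is
\[
\int\left(\varphi(x+hv)+\varphi(x-hv)-2\varphi(x)\right)\dd\mu
=h^2\,v^\top\left(\int\nabla^2\varphi\,\dd\mu\right)v+o(h^2).
\]
The expectation of the second is
\[
-\int\left(\psi(y+hw)-\psi(y)\right)\left(\nu(y+hw)-\nu(y)\right)\dd y
=h^2\,w^\top Nw+o(h^2),
\]
by dominated convergence, since $\psi$ and $\nu$ are Lipschitz and $\nu$ has
compact support. Letting $h\to0$ and using Step b, we get
\[
v^\top\left(\int\nabla^2\varphi\,\dd\mu\right)v\ge2\,v\cdot w-w^\top Aw .
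\]
The choice $w=A^{-1}v$ completes the proof.
\hfill////
\end{appendix}

\end{document}
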